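\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{G_{n,p}}
\DeclareMathOperator{\ccl}{ccl}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title{The Tur\'an problem for complete minors in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(\G,k)$ be the largest number of edges in a subgraph of the random graph $\G$ which has no $K_k$ minor. Thomason determined this asymptotically for $p=1$. Bollob\'as, Catlin and Erd\H{o}s and Fountoulakis, K\"uhn and Osthus determined the value of $k$ at which no edges need to be deleted. We give an asymptotic formula which connects these results. It holds whenever the value it predicts is superlinear in $n$ and either $p=o(1)$ or $k$ has smaller order than the largest complete minor of $\G$. The main step is a deterministic structure theorem: if small vertex sets are sparse, then a graph with no $K_k$ minor and average degree $d$ is close to a disjoint union of graphs with at most $(1/2+o(1))k^2\ln d$ edges each. In particular, a sparse jumbled graph has a complete minor asymptotically at least as large as that of a random graph of the same density.
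\end{abstract}

\section{Introduction}
\subsection{Main results}

A graph $G$ has a \emph{$K_k$ minor} if it contains $k$ disjoint connected vertex sets, the \emph{branch sets}, any two of which are joined by an edge. We write $\ccl(G)$ for the largest such $k$. Hadwiger's conjecture has motivated two lines of work on this parameter.

The first asks how many edges force a $K_k$ minor. Kostochka~\cite{Kost} and Thomason~\cite{Thom84} found the order of magnitude. Thomason~\cite{Thom01} later showed that the critical average degree is $(\alpha+o(1))k\sqrt{\ln k}$, where
\[
\alpha:=\max_{0<\rho<1}\frac{\rho}{\sqrt{\ln(1/(1-\rho))}}=0.638\ldots.
\]
The second asks for the largest complete minor of a random graph. Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} treated constant $p$. Fountoulakis, K\"uhn and Osthus~\cite{FKO} proved that if $np\to\infty$ and $p$ is bounded away from $1$, then with probability tending to $1$ (a.a.s.)
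\begin{equation}\label{eq:FKO}
\ccl(\G)=(1+o(1))\,n\sqrt{\frac{\ln(1/(1-p))}{\ln(np)}}.
\end{equation}

These are two boundary cases of a single Tur\'an problem. Let $\ex(\G,k)$ be the largest number of edges in a subgraph of $\G$ with no $K_k$ minor. Thomason's theorem concerns $p=1$, and \eqref{eq:FKO} says when $\ex(\G,k)=e(\G)$. Our first two theorems deal with the range in between.

Put $I_p(\rho):=0$ for $0\le\rho\le p$, and
\[
I_p(\rho):=\rho\ln\frac{\rho}{p}+(1-\rho)\ln\frac{1-\rho}{1-p}\qquad\text{for }p<\rho\le 1.
\]
Call a pair of reals $(m,\rho)$ with $m>0$ and $0<\rho<1$ \emph{feasible} if
\begin{align}
m^2\ln\frac1{1-\rho}&\le k^2\ln(m\rho),\label{eq:A}\\
mI_p(\rho)&\le 2\ln(n/m).\label{eq:B}
\end{align}
By \eqref{eq:FKO}, the first condition says roughly that $G_{m,\rho}$ has no $K_k$ minor. The second is the first moment condition for $\G$ to contain a set of $m$ vertices with density $\rho$. Let $d(n,p,k)$ be the supremum of $m\rho$ over all feasible pairs.

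\begin{thm}\label{thm:main}
Let $0<p\le1$ and $k$ be functions of $n$ such that $d(n,p,k)\to\infty$ and $k^2\ln(np)=o(n^2p)$. Then a.a.s.
\[
\ex(\G,k)=(1+o(1))\,\frac{d(n,p,k)\,n}{2}.
\]
\end{thm}

The formula takes different forms in different ranges. For $p=1$ it gives $d(n,p,k)\sim\alpha k\sqrt{\ln k}$. If $p=o(1)$ and $k^2p\ge(\ln n)^2$, then sets of typical density are optimal and
\[
d(n,p,k)\sim k\sqrt{\tfrac12\,p\ln(k^2p)}.
\]
For smaller $k$, unusually dense sets take over. For instance, if $p=o(1)$, $p=n^{-o(1)}$ and $k\to\infty$ with $k=p^{-o(1)}$, then
\[
d(n,p,k)\sim\min\Big\{\alpha k\sqrt{\ln k},\ \frac{2\ln n}{\ln(1/p)}\Big\}.
\]
When $k$ has the same order as $\ccl(\G)$, the extremal graphs have a bounded number of large components and divisibility matters.

\begin{thm}\label{thm:res}
Let $p=o(1)$ and $np\to\infty$. Fix $0<x\le1$, put $q:=\lfloor1/x\rfloor$ and let $k=(x+o(1))\sqrt{n^2p/\ln(np)}$. Then a.a.s.
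\[
\ex(\G,k)=\big(qx^2+(1-qx)^2+o(1)\big)\frac{n^2p}{2}.
\]
\end{thm}

Both theorems rest on a deterministic result. Call a graph \emph{$(x,\beta)$-sparse} if every set $X$ of at most $x$ vertices spans at most $\beta|X|$ edges. Now let $G$, $m$ and $d$ depend on an index tending to infinity. We call $G$ \emph{locally sparse for $(m,d)$} if for every $\eta>0$ there is $\xi>0$ such that $G$ is eventually $(\xi m,\eta d)$-sparse. In other words, sets of $o(m)$ vertices have average degree $o(d)$.

\begin{thm}\label{thm:struct}
Let $d\to\infty$ and $m:=k^2\ln d/d$, and assume that $m/d\to\infty$. Suppose that $G$ is locally sparse for $(m,d)$ and has no $K_k$ minor. Then one can delete $o(d|G|)$ edges from $G$ so that every component of the remaining graph has at most $(1/2+o(1))k^2\ln d$ edges.
\end{thm}

No expansion or regularity is assumed, and $d$ may grow arbitrarily slowly compared with $k$. The constant $1/2$ is best possible, by \eqref{eq:FKO} applied to $G_{m',d/m'}$ with $m'$ slightly smaller than $m$.

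\begin{corollary}\label{cor:jumbled}
Let $d\to\infty$, $p=o(1)$ and $\beta=o(d)$. If $G$ has average degree at least $d$ and $e(X)\le p\binom{|X|}2+\beta|X|$ for all $X\subseteq V(G)$, then
\[
\ccl(G)\ge(1-o(1))\frac{d}{\sqrt{p\ln d}}.
\]
\end{corollary}

\subsection{Related results and open questions}

An $n$-vertex graph is \emph{$(p,\beta)$-jumbled} if $|e(X)-p\binom{|X|}2|\le\beta|X|$ for all $X$. Improving on Krivelevich and Sudakov~\cite{KS}, one would like to extend the lower bound in \eqref{eq:FKO} to such graphs, and it was asked in~\cite{FKO} whether this can be done up to a constant factor. The right order of magnitude follows from work of Krivelevich and Nenadov~\cite{KN} on edge expanders. Li, Xu and Zhou~\cite{LXZ} removed an additional expansion hypothesis from the main result of~\cite{KN}. Wang and Yang~\cite{WY} then found the order of magnitude of the densest minor forced by local sparsity, and applied this to subgraphs of jumbled graphs. All these results lose a constant factor, and passing from a dense minor to a complete one loses $\sqrt{\ln k}$ rather than $\sqrt{\ln d}$. For $p=o(1)$, $np\to\infty$ and $\beta=o(np)$, Corollary~\ref{cor:jumbled} gives the bound of \eqref{eq:FKO} with the same constant. It also applies to all subgraphs of average degree much larger than $\beta$.

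In the dense case, Thomason~\cite{Thom01} showed that random graphs asymptotically minimise $\ccl$ among well-connected graphs of given density. We use this result for the part of Theorem~\ref{thm:main} in which the optimal $\rho$ is bounded away from $0$. Myers~\cite{Myers} described the extremal graphs in that setting. For fixed forbidden subgraphs, sparse random analogues of Tur\'an's theorem were proved by Conlon and Gowers~\cite{CG} and by Schacht~\cite{Schacht}.

Two ranges are not covered here. One is that in which $d(n,p,k)$ stays bounded. In particular, we do not decide whether $\ccl(G_{n,c/n})/\sqrt n$ converges for every $c>1$. The other is the analogue of Theorem~\ref{thm:res} for $p$ bounded away from~$0$.

\subsection{Strategy of the proofs}

For the lower bound in Theorem~\ref{thm:main} we almost cover $\G$ by disjoint graphs resembling $G_{m,\rho}$. When $\rho>p$ we plant such a cover and resample it from its conditional distribution, as in the proof of the spread lemma in~\cite{MNSZ}. The new cover uses few of the planted edges.

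For Theorem~\ref{thm:struct} we first split $G$ into slightly overlapping expanders, in the spirit of Koml\'os and Szemer\'edi~\cite{KSz}. The methods of~\cite{KN,LXZ,WY} show that each has $O(m)$ vertices. The main task is to find a $K_k$ minor in such an expander without wasting a constant proportion of its edges. We contract the components of a random forest obtained from Wilson's algorithm. Local sparsity implies that random walks rarely return, and so almost no edges become parallel. We then group the contracted pieces at random into $k$ classes, balancing degrees as in~\cite{Thom01}. As in~\cite{FKO}, many pairs of classes are left unjoined at first and are joined later through reserved vertices. This is what gives $\ln d$ in place of $\ln k$. A second set of reserved vertices makes each class connected.

Throughout, $|G|$ is the number of vertices of $G$ and $N(X)$ is the set of all vertices with a neighbour in $X$. We pass to subsequences freely when proving asymptotic statements.

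\section{The lower bound of Theorem~\ref{thm:main}}\label{sec:lower}
\subsection{Dense sets in a random graph}

The function $I_p$ is convex and nondecreasing, and $I_p(0)=0$. For $\rho\ge p$ we have
\begin{equation}\label{eq:I1}
\rho\ln(\rho/p)-\rho+p\le I_p(\rho)\le\rho\ln(\rho/p).
\end{equation}
Hence for every $\gamma>0$ there is $c_\gamma>0$ such that
\begin{equation}\label{eq:I2}
I_p(\rho)\ge c_\gamma\,\rho\ln(e\rho/p)\qquad\text{whenever }\rho\ge(1+\gamma)p.
\end{equation}

\begin{lemma}\label{lem:first}
Let $\omega\to\infty$. A.a.s.\ every set $X$ of $x\ge2$ vertices of $\G$, spanning $\rho\binom x2$ edges say, satisfies
\begin{equation}\label{eq:host}
(x-1)I_p(\rho)\le2\ln(n/x)+\omega.
\end{equation}
If $np\to\infty$ and $\eta>0$ is fixed, then a.a.s.\ every set $X$ satisfies
\begin{equation}\label{eq:jumb}
e(X)\le p\tbinom{|X|}2+\eta np|X|.
\end{equation}
\end{lemma}
\begin{proof}
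By the Chernoff bound, $\binom x2I_p(\rho)>y$ has probability at most $e^{-y}$ for a given $X$. So \eqref{eq:host} fails for some $X$ with probability at most $\sum_x(en/x)^x(x/n)^xe^{-\omega x/2}=o(1)$. If \eqref{eq:jumb} fails, then $\rho/p>1+2\eta n/(x-1)$. By \eqref{eq:I2}, the left side of \eqref{eq:host} is then $\Omega(np\ln(en/x))$. This contradicts \eqref{eq:host} with $\omega=\sqrt{np}$.
\end{proof}

Assume the hypotheses of Theorem~\ref{thm:main} and write $d:=d(n,p,k)$. A feasible pair with $m\rho\ge2$ has $m\le n$. If also $\rho>p$, then \eqref{eq:B} and \eqref{eq:I1} give $\ln(\rho/ep)\le\ln(n/m)$. Thus $d\le enp$, and in particular $np\to\infty$. We claim that
\begin{equation}\label{eq:small}
k^2\ln d=o(nd).
\end{equation}
Otherwise $k^2\ln d\ge cnd$ along a subsequence, for some fixed $0<c\le1$. Since $k^2\ln(np)=o(n^2p)$, this gives $d=o(np)$. But then the pair $m=cn/4$, $\rho=2d/m=o(p)$ is feasible, which contradicts the definition of $d$.

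\subsection{Covering by random blocks}

Fix a small $\eps>0$ and a feasible pair $(m_0,\rho_0)$ with $m_0\rho_0\ge(1-\eps)d$. By \eqref{eq:A} and \eqref{eq:small} we have $m_0=o(n)$. Put
\[
m:=\lfloor(1-\eps)m_0\rfloor,\quad \rho:=(1-\eps)\rho_0,\quad q:=\lfloor n/m\rfloor,\quad n':=qm,\quad N:=q\tbinom m2.
\]
Then $q\to\infty$ and $\rho N\ge(1-4\eps)dn/2$. By \eqref{eq:FKO} and \eqref{eq:A}, a.a.s.\ $G_{m,\rho}$ has no $K_k$ minor. Its number of edges is concentrated. So by Markov's inequality, among $q$ copies of $G_{m,\rho}$, those with a $K_k$ minor a.a.s.\ contain only $o(\rho N)$ edges.

If $\rho\le(1+\eps)p$, fix $q$ disjoint blocks of $m$ vertices and thin each to edge probability $\min\{\rho,p\}$. Discarding the blocks with a $K_k$ minor leaves at least $(1-2\eps)\rho N$ edges. So we may assume that $(1+\eps)p<\rho\le1-\eps$. By \eqref{eq:B} and convexity,
\begin{equation}\label{eq:below}
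NI_p(\rho)\le(1-\eps)n'\ln q.
\end{equation}

Let $W=G_{n',p}$ and let $\sigma$ be a uniformly random partition of its vertices into $q$ labelled blocks of size $m$. Obtain $G^+$ from $W$ by adding each pair inside a block of $\sigma$ independently with probability $(\rho-p)/(1-p)$. For a partition $\tau$, let $L_\tau$ be the density, with respect to the law of $W$, of the law of $G^+$ given $\sigma=\tau$. Let $\bar L$ be the average of $L_\tau$ over all $\tau$. As $\bar L$ is the density of the law of $G^+$,
\begin{equation}\label{eq:Lbar}
\prob(\bar L(G^+)<e^{-n'})\le e^{-n'}.
\end{equation}
Given $G^+$, choose $\sigma'$ with probability proportional to $L_{\sigma'}(G^+)$. Then $(G^+,\sigma')$ has the same law as $(G^+,\sigma)$. In particular, the blocks of $\sigma'$ induce independent copies of $G_{m,\rho}$ in $G^+$.

Let $O_\tau$ be the set of pairs lying inside a block of $\sigma$ and inside a block of $\tau$, and put $\theta_\tau:=|O_\tau|/N$. Fix $\eta>0$, small compared with $\eps$. Let $\mathcal T$ be the event that for all $\tau$ at most $(\theta_\tau+\eta)\rho N$ edges of $G^+$ lie in $O_\tau$. The set $O_\tau$ is a disjoint union of cliques inside blocks of $\sigma$. So $\mathcal T$ holds a.a.s., by \eqref{eq:jumb} applied to each block and by Markov's inequality for the edges in the blocks where \eqref{eq:jumb} fails.

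The density $L_\tau$ is a product over the pairs inside blocks of $\tau$. Given $\sigma$ and the edges inside its blocks, the product over the pairs outside $O_\tau$ has mean $1$. On $\mathcal T$, the logarithm of the product over $O_\tau$ is at most
\[
\theta_\tau NI_p(\rho)+\eta\rho N\ln\frac{\rho(1-p)}{p(1-\rho)}\le(\theta_\tau+C\eta)NI_p(\rho),
\]
where $C$ depends only on $\eps$, by \eqref{eq:I2}.

If $\theta_\tau=\theta$, then at least $(\theta-\eta)n'$ vertices lie in intersections of size greater than $\eta m$ between a block of $\sigma$ and a block of $\tau$. Each block of $\sigma$ contains at most $1/\eta$ such intersections. Independent uniform labels from $[q]$ give blocks of equal size with probability at least $e^{-n'}$. Choosing the relevant labels for each block of $\sigma$, and then the vertices, shows that the proportion of partitions $\tau$ with $\theta_\tau=\theta$ is at most
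\[
e^{n'}q^{q/\eta}\,2^{n'}(\eta q)^{-(\theta-\eta)n'}=q^{-(\theta-\eta-o(1))n'}.
\]
There are at most $N+1$ values of $\theta$. Together with \eqref{eq:below} and \eqref{eq:Lbar} this gives
\[
\prob(\theta_{\sigma'}\ge\eps)\le o(1)+e^{n'}(N+1)\,q^{-(\eps^2-(C+1)\eta-o(1))n'}=o(1).
\]
Every edge of $G^+-W$ inside a block of $\sigma'$ lies in $O_{\sigma'}$, so a.a.s.\ there are at most $(\eps+\eta)\rho N$ such edges. Delete them and discard the blocks of $\sigma'$ with a $K_k$ minor. This leaves a subgraph of $W$ with no $K_k$ minor and at least $(1-3\eps)\rho N$ edges, which proves the lower bound.

\section{Splitting a graph into small expanders}\label{sec:split}
\subsection{Minors in expanders}

Let $D$ be an integer and $0<\phi\le1$. A graph $R$ on $N\ge2$ vertices is a \emph{$(D,\phi)$-expander} if it has maximum degree at most $D$ and at least $\phi D|X|$ edges leave every set $X$ with $|X|\le N/2$. We use the following results. In (ii)--(v), $R$ is a $(D,\phi)$-expander on $N$ vertices.
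\begin{itemize}
\item[(i)] \cite{Kost,Thom84} A graph $G$ of average degree $r\ge3$ has $\ccl(G)\ge cr/\sqrt{\ln r}$, where $c>0$ is absolute.
\item[(ii)] \cite[Lemma~2.4]{KN} A stationary lazy random walk with $t$ steps in $R$ avoids a set $W$ with probability at most $\exp(-\phi^3|W|t/(8N))$.
\item[(iii)] \cite[Lemmas~3.1 and~A.6]{WY} We have $\ccl(R)\ge2^{-15}\phi^3\sqrt N$. Also $R$ has a minor of average degree at least $a\phi^8\sqrt{ND}$, where $a>0$ is absolute.
\item[(iv)] \cite[Lemma~3.1]{LXZ} Let sets $Y_0\subseteq Y_1\subseteq\cdots$ of size at most $\phi^2N/16$ be presented one by one. Then one can successively choose sets $U_0\supseteq U_1\supseteq\cdots$, provided that $Y_{j+1}\setminus Y_j\subseteq U_j$ for all $j$, so that $U_j\cap Y_j=\emptyset$, $N-|U_j|\le3|Y_j|/\phi$ and $R[U_j]$ is a $(D,\phi/4)$-expander.
\item[(v)] \cite[Lemma~3.3, with the constants chosen in its proof]{LXZ} Put $\zeta:=2^{-22}\phi^3$ and $\kappa:=2^{-29}\phi^4$. Let $D\ge1/\kappa$ and let $2\le\ell\le N/(2D)$ be an integer. Then there are disjoint connected sets $A_1,\dots,A_\mu$ with union $X$ and sets $Q_i\subseteq N(A_i)\setminus X$, where $\kappa N/\ell\le\mu\le4\kappa N/\ell$ and $|X|\le\phi\zeta N/32$, with the following property. If $|Z|\le\zeta N$, then $|Q_i\setminus Z|<\phi D\ell/32$ for fewer than $\mu/16$ indices~$i$.
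\end{itemize}
The next three lemmas adapt arguments from~\cite{KN,LXZ,WY}. We need them for sparse minors and with explicit dependence on $\phi$.

\begin{lemma}\label{lem:hit}
Let $R$ be a $(D,\phi)$-expander on $N$ vertices and let $W_1,\dots,W_q$ be sets of at least $w>0$ vertices. For an integer $t\ge1$ put $\theta:=\phi^3wt/(8N)$. Then some nonempty connected set meets every $W_i$ and has size at most
\[
t+1+O\big(\phi^{-2}q\,e^{-\theta/2}\ln(2+1/\theta)\big),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
Take the walk from (ii) and add a shortest path from it to each $W_i$. Let $\pi_j$ be the probability that the walk avoids the ball $B_j$ of radius $j$ around $W_i$. The expected length of the $i$th path is $\sum_{j\ge0}\pi_j\le e^{-\theta/2}\sum_j\sqrt{\pi_j}$.

Let $j_0$ be the first index with $|B_{j_0}|>N/2$. Before $j_0$ the balls grow by a factor $1+\phi$, so $\pi_j\le\exp(-\theta(1+\phi)^j)$. From $j_0$ on their complements shrink by a factor $1-\phi$. Each vertex has stationary probability at most $1/(\phi N)$, so $\pi_{j_0+j}\le(1-\phi)^j/\phi$. Hence $\sum_j\sqrt{\pi_j}=O(\phi^{-2}\ln(2+1/\theta))$.
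\end{proof}

\begin{lemma}\label{lem:F}
There is an absolute constant $C$ with the following property. Let $R$ be a $(D,\phi)$-expander on $N$ vertices and let $F$ be a graph on $[k]$. Let $s$ be an integer with $4\le s\le\phi N/(64k)$ and
\[
C\phi^{-2}\Delta(F)\ln\big(2+N/(\phi^4s^2)\big)\le s.
\]
Then $R$ contains disjoint connected sets $T_1,\dots,T_k$ of size $s$ such that $T_i$ is joined to $T_j$ whenever $ij\in E(F)$.
\end{lemma}
\begin{proof}
Consider partitions of $V(R)$ into sets $Y$, $U$ and $T_i$ ($i\in J\subseteq[k]$), where the $T_i$ are as required for $F[J]$, $|Y|\le2N/3$ and $e(Y,U)\le\phi D|Y|/4$. Choose one which maximises $|Y|$ and then $|J|$. At least $\phi D|Y|/2$ edges leave $Y$, so $\phi D|Y|/4\le Dks$. Thus $|Y|\le N/16$ and $|U|\ge N/2$.

Now $R[U]$ is a $(D,\phi/4)$-expander, since a set violating this could be moved to $Y$. For the same reason $e(T_i,U)>\phi Ds/4$, so each $T_i$ has at least $\phi s/4$ neighbours in $U$. Suppose that $j\notin J$. Lemma~\ref{lem:hit} with $t=\lfloor s/4\rfloor$ gives a connected subset of $U$ of size at most $s$ which meets $N(T_i)$ for all $i\in J$ adjacent to $j$ in $F$. Enlarge it within $U$ to size $s$ and call it $T_j$. This contradicts the choice of~$J$.
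\end{proof}

\begin{lemma}\label{lem:poly}
There is an absolute constant $c>0$ such that every $(D,\phi)$-expander $R$ on $N$ vertices with $D\ge3$ satisfies $\ccl(R)\ge c\phi^8\sqrt{ND/\ln D}$.
\end{lemma}
\begin{proof}
Let $C_0\ge2^{29}$ be a large absolute constant. If $D\le C_0\phi^{-4}$, use the first part of (iii). If $N\le D^3$, use its second part and (i). Otherwise apply (v) with
\[
\ell:=\big\lceil2^9\phi^{-2}\sqrt{N\ln D/D}\,\big\rceil\le N/(2D).
\]
We run $\lfloor\kappa N/(2\ell)\rfloor$ steps, using (iv) with $Y_0:=X$. In step $j$ call $i$ \emph{active} if $|Q_i\cap U_j|\ge\phi D\ell/32$. Apply Lemma~\ref{lem:hit} in $R[U_j]$ with $t=\ell$. Here $\theta\ge16\ln D$ and $\mu\le N/\ell\le D\ell$, so we obtain a connected set $T_j\subseteq U_j$ of size at most $3\ell$ which meets $Q_i$ for every active $i$. Put $Y_{j+1}:=Y_j\cup T_j$ and pick an active index $i_j$ not picked before.

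Throughout we have $|Y_j|\le\phi\zeta N/16$ and so $N-|U_j|\le\zeta N$. Hence more than $15\mu/16$ indices are active, and $i_j$ exists. An index which is active in some step was active in all earlier steps. So the sets $A_{i_j}\cup T_j$ are the branch sets of a complete minor, which has the required order.
\end{proof}

\subsection{The decomposition}

Call a graph $H$ \emph{$(d,\phi)$-robust} if every partition of $V(H)$ into sets $X,S,Y$, possibly empty, satisfies
\[
d|S|+e(X,Y)\ge\phi d\min\{|X|,|Y|\}.
\]
If $|H|\ge2$, then such a graph has minimum degree at least $\phi d$.

\begin{lemma}\label{lem:decomp}
Let $0<\gamma\le1$, $x_0\ge1$ and $d>0$, and put $\phi(x):=2^{-8}\gamma(x_0/x)^{1/64}$. Every graph $G$ has induced subgraphs $H_i$ which cover all vertices and all but at most $\gamma d|G|$ edges, such that $\sum|H_i|\le(1+\gamma)|G|$ and each $H_i$ with $|H_i|\ge2x_0$ is $(d,\phi(|H_i|))$-robust.
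\end{lemma}
\begin{proof}
Put $w(x):=1+\gamma(1-\min\{1,(x_0/x)^{1/64}\})$. The \emph{cost} of a family is $\sum|H_i|$ plus $1/d$ times the number of uncovered edges. We show by induction on $n=|G|$ that cost at most $nw(n)$ can be achieved, which suffices.

We may assume that $n\ge2x_0$ and that there is a partition with $|X|\le|Y|$ and $d|S|+e(X,Y)<\phi(n)d|X|$. Then $|X\cup S|\le0.6n$ and $|Y\cup S|<n$. Apply induction to $G[X\cup S]$ and $G[Y\cup S]$. The total cost is at most
\begin{multline*}
(|X|+|S|)w(0.6n)+(n-|X|)w(n)+e(X,Y)/d\\
\le nw(n)-|X|\big(w(n)-w(0.6n)-2\phi(n)\big).
\end{multline*}
The last bracket is nonnegative because $0.6^{-1/64}-1\ge2^{-7}$.
\end{proof}

The next lemma follows the proof of~\cite[Lemma~3.2]{WY}.

\begin{lemma}\label{lem:reg}
Let $d,K\ge1$ and $\phi\le1$. If $H$ is $(d,\phi)$-robust with $M\ge2$ vertices and average degree at most $Kd$, then it contains a $(D,\phi^2/(68K))$-expander on more than $M/2$ vertices, where $D:=\lceil16Kd/\phi\rceil$.
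\end{lemma}
\begin{proof}
The set $S$ of vertices of degree greater than $D$ has size at most $\phi M/16$. Start with $U:=V(H)\setminus S$. As long as possible, remove from $U$ a set $X$ with $|X|\le|U|/2$ and $e(X,U\setminus X)<\phi d|X|/4$. The union $Y$ of the removed sets always satisfies $e(Y,U)\le\phi d|Y|/4$. At the first time that $|Y|\ge M/4$ we would have $|U|\ge11M/32$, and so
\[
d|S|+e(Y,U)\le\big(\tfrac1{16}+\tfrac{21}{128}\big)\phi dM<\tfrac14\phi dM.
\]
This contradicts robustness. So the process ends with $|U|>M/2$, and $H[U]$ is as required.
\end{proof}

\begin{lemma}\label{lem:bounded}
For all $0<\gamma,\xi\le1$ and $K\ge1$ there are $L,\phi>0$ with the following property. Let $d\ge3$ and $m:=k^2\ln d/d\ge2/\xi$. Suppose that $G$ has no $K_k$ minor and no subgraph of average degree greater than $Kd$. Then $G$ has induced subgraphs $H_i$ which cover all vertices and all but at most $\gamma d|G|$ edges, such that $\sum|H_i|\le(1+\gamma)|G|$, every $H_i$ has at most $Lm$ vertices, and those with at least $\xi m$ vertices are $(d,\phi)$-robust. If $G$ has average degree at least $d$, then some $H_i$ has average degree at least $(1-3\gamma)d$.
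\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:decomp} with $x_0=\xi m/2$, and let $M:=|H_i|\ge\xi m$. By Lemmas~\ref{lem:poly} and~\ref{lem:reg}, there is $c'>0$ depending only on $\gamma$ and $K$ such that
\[
\frac{md}{\ln d}=k^2>\ccl(H_i)^2\ge c'\Big(\frac{x_0}M\Big)^{1/2}\frac{Md}{\ln d}.
\]
This bounds $M/m$ from above and hence $\phi(M)$ from below. The last assertion follows by averaging.
\end{proof}

\section{Proof of Theorem~\ref{thm:struct}}\label{sec:struct}

Most of this section is devoted to the following sharp bound for a single robust graph.

\begin{prop}\label{prop:key}
Fix $0<\eps,\phi\le1$ and let $d,k,m$ be as in Theorem~\ref{thm:struct}. Suppose that $H$ is $(d,\phi)$-robust and locally sparse for $(m,d)$, with $M=O(m)$ vertices and average degree $O(d)$. If $e(H)\ge(1+\eps)md/2$, then eventually $H$ has a $K_k$ minor.
\end{prop}

Note that $M=\Theta(m)$. Put $\ell:=(m/d)^{1/20}$, so that $\ell\to\infty$ and
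\begin{equation}\label{eq:mk}
m/k=k\ln d/d=\sqrt{(m/d)\ln d}\ge\ell^{10}.
\end{equation}

We shall use two consequences of sparsity. First,
\begin{equation}\label{eq:meet}
\text{if $H$ is $(2x,b)$-sparse, then any $x$ or fewer vertices meet at most $2b|H|$ edges.}
\end{equation}
Indeed, given a nonempty such set $A$, split its complement into at most $|H|/|A|$ parts of size at most $|A|$. Each part together with $A$ spans at most $2b|A|$ edges.

Second, put $\delta:=\eps/64$ and $\beta:=\delta\phi/8$, and fix $\xi>0$ such that $H$ is $(2\xi m,\beta d/3)$-sparse. Then every set $Z$ with $|Z|\le\xi m$ has a \emph{closure}: a set $\bar Z\supseteq Z$ with $|\bar Z|\le2|Z|$ such that each vertex outside $\bar Z$ has fewer than $\beta d$ neighbours in $\bar Z$. To see this, add violating vertices one at a time. After $|Z|$ additions we would have $2|Z|$ vertices spanning at least $\beta d|Z|$ edges, which is impossible.

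\subsection{Reserving vertices}\label{sec:reserve}

Any two sets of at least $\xi m$ vertices are joined in $H$ by $\phi\xi m/2$ disjoint paths. This follows from Menger's theorem, since removing fewer than $\xi m/2$ vertices which separate the two sets leaves two sides of size at least $\xi m/2$, to which robustness applies. At least half of the paths have at most $r_0$ vertices, where $r_0$ is a constant.

Place each vertex independently in $R$, $R'$ or $V_0$, with probabilities $\delta$, $\delta$ and $1-2\delta$. With positive probability the following hold, for some constant $c_0>0$.
\begin{itemize}
\item[(a)] At most $8\delta e(H)$ edges meet $R\cup R'$.
\item[(b)] All but $o(m)$ vertices have at least $4\beta d$ neighbours in each of $R$, $R'$ and $V_0$.
\item[(c)] If $|X_0|,|Y_0|\le M/\sqrt d$ and $|N(X_0)|,|N(Y_0)|\ge\xi m$, then $H[R]$ contains $c_0m$ disjoint paths from $N(X_0)$ to $N(Y_0)$, each with at most $r_0$ vertices.
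\end{itemize}
Indeed, (a) has probability at least $1/2$ by Markov's inequality, and (b) holds a.a.s.\ as $H$ has minimum degree at least $\phi d$. For given $X_0$ and $Y_0$, the Chernoff bound shows that (c) fails with probability $e^{-\Omega(m)}$. There are only $e^{o(m)}$ such pairs.

Let $K$ be a large constant. Let $Z_0$ consist of the exceptional vertices in (b) and the $O(m/K)$ vertices of degree greater than $Kd$. By local sparsity and \eqref{eq:meet}, we can choose $K$ so that $|Z_0|\le\xi m$ and $\bar Z_0$ meets at most $\eps md/16$ edges. Put $V^*:=V(H)\setminus\bar Z_0$. Every vertex of $V^*$ has degree at most $Kd$ and has at least $3\beta d$ neighbours in each of $R\cap V^*$, $R'\cap V^*$ and $V_0\cap V^*$. The graph $H_0:=H[V_0\cap V^*]$ satisfies
\begin{equation}\label{eq:H0}
e(H_0)\ge(1+\eps/2)md/2.
\end{equation}

\subsection{Linking sets through $R$}

We use Haxell's theorem~\cite{Haxell}, which is a standard tool for finding disjoint paths (see e.g.~\cite{MST}). It concerns finitely many families $\mathcal H_i$ of sets of size at most $r$. Suppose that for every nonempty set $I$ of indices and every $Z$ with $|Z|\le(2r-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal H_i$ avoids $Z$. Then one can choose pairwise disjoint sets, one from each family.

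\begin{lemma}\label{lem:link}
Let $Q_1,\dots,Q_t$ be disjoint subsets of $V^*\setminus R$, each of size at least $\ell$. Let $\mathcal D$ be a graph on $[t]$ with maximum degree at most $2$. Then there are disjoint connected sets $P_{ij}\subseteq R$, one for each edge $ij$ of $\mathcal D$, such that $P_{ij}$ is joined to both $Q_i$ and $Q_j$.
\end{lemma}
\begin{proof}
Let $r$ be the integer part of a large constant times $\ln(m/d)$, so $r=o(\ell)$. We verify Haxell's condition for the suitable connected sets of size at most $r$. Let $I$ be a nonempty set of edges of $\mathcal D$ and let $|Z|\le2r|I|$. Since $|I|\le t\le M/\ell$, we have $|Z|=o(m)$. The closure $\bar Z$ contains at most $4r|I|/\ell<|I|/2$ of the sets $Q_i$. So for some $ij\in I$ there are vertices $x\in Q_i\setminus\bar Z$ and $y\in Q_j\setminus\bar Z$.

Put $R^*:=(R\cap V^*)\setminus\bar Z$. Every vertex of $V^*\setminus\bar Z$ has at least $2\beta d$ neighbours in $R^*$. Let $B_h$ be the ball of radius $h$ around $N(x)\cap R^*$ in $H[R^*]$. Then $|B_0|\ge2\beta d$, and $B_{h+1}$ spans at least $\beta d|B_h|$ edges. So $|B_{h+1}|\ge3|B_h|$ unless $|B_{h+1}|>2\xi m$. Hence some ball $B$ of radius $O(\ln(m/d))$ has more than $2\xi m$ vertices.

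Build $X_0\subseteq B$ greedily. While $|N(X_0)|<\xi m$, some vertex of $B$ lies outside the closure of $N(X_0)$. Adding it to $X_0$ increases $|N(X_0)|$ by at least $\beta d$. We end with $|N(X_0)|\ge\xi m$ and $|X_0|=O(m/d)\le M/\sqrt d$. Obtain $Y_0$ from $y$ in the same way. One of the paths in (c) avoids $Z$. Extending it through the two balls gives a connected subset of $R\setminus Z$ of size at most $r$ which is joined to $x$ and to $y$.
\end{proof}

\subsection{Contracting a random forest}

\begin{lemma}\label{lem:contract}
The graph $H_0$ contains disjoint connected sets, each of size between $\ell$ and $\ell^5$, such that at least $e(H_0)-o(md)$ pairs of them are joined by an edge.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $H_0$ and $P$ the transition matrix of its simple random walk. All degrees in $H_0$ lie between $3\beta d$ and $Kd$. We write $C$ for constants which do not depend on the parameter $\eta$ below. Entry by entry, we have $A\le KdP$ and $(P^t)^{\mathsf T}\le CP^t$ for all $t$.

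We first show that for every fixed $0<\eta\le1/2$ there is $C_\eta$ such that
\begin{equation}\label{eq:return}
P^t(v,v)\le C\eta^{\lceil t/2\rceil-1}/d+C_\eta/m\qquad\text{for all $v$ and all $t\ge2$.}
\end{equation}
Let $S$ be the symmetric matrix with entries $A(u,v)/\sqrt{\deg(u)\deg(v)}$. It has norm at most $1$. If $H$ is $(\xi'm,\eta'd)$-sparse and $|X|\le\xi'm$, then the edges inside $X$ can be oriented with all outdegrees at most $2\eta'd$. By the Cauchy--Schwarz inequality, the restriction of $A$ to $X$ then has norm at most $2\sqrt{2\eta'K}\,d$. So we can fix $\xi'>0$ such that the restriction of $S$ to any $\xi'm$ or fewer vertices has norm at most $\eta$.

Put $f_i:=S^i\mathbf 1_v$ and $b_t:=S^t(v,v)=P^t(v,v)$. Then $f_i\ge0$ and $\|f_i\|_1\le C$, and $\|f_i\|_2^2=b_{2i}$ is nonincreasing in $i$. For $t\ge3$ let $i:=\lceil t/2\rceil-1$ and $j:=t-1-i\ge i$. There are at most $\xi'm$ vertices at which $f_i$ or $f_j$ exceeds $\tau:=2C/(\xi'm)$. Treating these separately gives
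\[
b_t=\langle f_i,Sf_j\rangle\le\eta\|f_i\|_2\|f_j\|_2+\tau\big(\|f_{i+1}\|_1+\|f_{j+1}\|_1\big)\le\eta b_{2i}+2C\tau.
\]
Since $b_2\le1/(3\beta d)$, induction yields \eqref{eq:return}.

Now let the walk be killed before each step with probability $\theta:=\ell^{-2}$, in which case it moves to an extra vertex $\partial$. Wilson's algorithm starts with the tree $\{\partial\}$ and takes the vertices in some order. From each it runs an independent walk until this hits the current tree, and adds the loop-erasure of the walk. The law of the final tree does not depend on the order~\cite{Wilson}. Delete $\partial$ and call the resulting components \emph{pieces}. Write $u\sim u'$ if $u$ and $u'$ lie in the same piece. Put
\[
g:=\sum_{t\ge0}(1-\theta)^tP^t\qquad\text{and}\qquad\Gamma:=gg^{\mathsf T}.
\]
Independent killed walks from $u$ and $u'$ visit a common vertex of $H_0$ with probability at most $\Gamma(u,u')$. Run the algorithm in an order starting with $u,u',v,v'$. If $u\sim u'$, then the first two walks intersect. If $v\sim v'$ and $v\not\sim u$, then the next two walks intersect. Thus
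\begin{equation}\label{eq:wilson}
\prob(u\sim u')\le\Gamma(u,u'),\qquad
\prob(u\sim u',\ v\sim v',\ u\not\sim v)\le\Gamma(u,u')\Gamma(v,v').
\end{equation}
These bounds also hold if vertices coincide, as $\Gamma(u,u)\ge1$.

Starting the algorithm at $v$ shows that $v$ is adjacent to $\partial$ in the tree with probability $\theta g(v,v)$. This is at most $2\theta$ by \eqref{eq:return}. So the expected number of vertices in pieces smaller than $\ell$ is at most $2\theta\ell M=o(m)$. The expected sum of the squares of the sizes of the pieces is at most $\sum_{u,u'}\Gamma(u,u')\le CM\theta^{-2}$. So the expected number of vertices in pieces larger than $\ell^5$ is at most $CM/\ell=o(m)$.

By \eqref{eq:return} and \eqref{eq:wilson}, the expected number of edges inside pieces is at most
\[
\tr(A\Gamma)\le Cd\sum_{t\ge1}(t+1)(1-\theta)^t\tr P^{t+1}\le CM(1+\ell^4d/m)=o(md).
\]
By \eqref{eq:wilson}, the expected number of pairs of distinct edges which join the same two pieces is at most $\tr(A\Gamma A\Gamma)-\tr A^2$. Expand the four factors $g$ and $g^{\mathsf T}$. The term in which all four exponents are zero is $\tr A^2$. So the expectation is at most
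\[
Cd^2\sum_{t\ge1}\binom{t+3}3(1-\theta)^t\tr P^{t+2}\le C\eta dM+CC_\eta\,dM\,\frac{\ell^8d}m.
\]
This is $o(md)$, because $\ell^8d/m\to0$ and $\eta$ is arbitrary.

By Markov's inequality, there is an outcome in which the first two counts are $o(m)$ and the last two are $o(md)$. Discarding the pieces which are too small or too large loses $o(md)$ further edges.
\end{proof}

\subsection{Grouping the pieces}

\begin{lemma}\label{lem:group}
Let $J$ be a graph and let $k'\to\infty$ be an integer. Suppose that $\Lambda:=2e(J)/k'^2\to\infty$ and $\Delta(J)=o(\Lambda k')$. Then $J$ contains $(1-o(1))k'$ disjoint vertex sets, each of which is joined to all but at most $k'e^{-(1-o(1))\Lambda}$ of the others.
\end{lemma}
\begin{proof}
Remove all isolated vertices, and then add fewer than $k'$ dummy isolated vertices to make $|J|$ divisible by $k'$. List the vertices by decreasing degree and cut the list into layers $V_1,V_2,\dots$ of size $k'$. Let $a_jk'$ be the smallest degree in $V_j$. No degree in $V_{j+1}$ exceeds $a_jk'$, so
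\[
\Lambda-\Delta(J)/k'\le\sum_ja_j\le\Lambda.
\]
Partition $V(J)$ uniformly at random into $k'$ sets, each containing one vertex from every layer. Let $B$ be the first set and put $x_j:=|V_j\setminus(B\cup N(B))|/(k'-1)$. A vertex $v$ lies outside $B\cup N(B)$ with probability at most $(1-1/k')e^{-\deg(v)/k'}$, so $\E x_j\le e^{-a_j}$. Given $B$, the probability that any particular other set is not joined to $B$ is
\begin{equation}\label{eq:prod}
\prod_jx_j\le\exp\Big(-\sum_ja_j+\sum_j(x_je^{a_j}-1)\Big).
\end{equation}

Let $a\to\infty$ slowly. There are at most $\Lambda/a$ indices with $a_j>a$. By Markov's inequality, the sum of $x_je^{a_j}$ over these is a.a.s.\ $o(\Lambda)$. Let $Y$ be the sum of $x_je^{a_j}-1$ over the other indices, so $\E Y\le0$. Replacing a vertex $w$ of $B$ by a vertex $w'$ from the same layer changes $Y$ by at most $e^a(1+\max\{\deg(w),\deg(w')\})/(k'-1)$. The Efron--Stein inequality gives
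\[
\operatorname{Var}Y=O\Big(\frac{e^{2a}}{k'^3}\sum_v(\deg(v)+1)^2\Big)=O\big(e^{2a}(\Lambda\Delta(J)/k'+1)\big)=o(\Lambda^2).
\]
So a.a.s.\ \eqref{eq:prod} is at most some $\pi=e^{-(1-o(1))\Lambda}$. By Markov's inequality, a.a.s.\ $B$ is then joined to all but at most $\Lambda\pi k'$ of the other sets. Hence in some outcome $(1-o(1))k'$ sets have this property. Finally remove the dummy vertices.
\end{proof}

\subsection{Joining the remaining pairs}

We can now prove Proposition~\ref{prop:key}. Let $J$ be the graph whose vertices are the pieces from Lemma~\ref{lem:contract}, two being adjacent if they are joined in $H$. Put $k':=\lceil(1+\eps/20)k\rceil$. By \eqref{eq:H0} we have $\Lambda=2e(J)/k'^2\ge(1+\eps/5)\ln d$. By \eqref{eq:mk} we have $\Delta(J)\le K\ell^5d=o(\Lambda k')$. So Lemma~\ref{lem:group} gives disjoint classes of pieces $\mathcal C_1,\dots,\mathcal C_k$ such that the graph $F$ of unjoined pairs of classes satisfies
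\[
\Delta(F)\le kd^{-1-\eps/6}.
\]

The graph $H[R'\cap V^*]$ has all degrees between $3\beta d$ and $Kd$. Apply Lemma~\ref{lem:decomp} to it with $\gamma=\beta/2$ and $x_0=\xi m$. One of the resulting subgraphs has at least $\beta d/2$ edges per vertex. By the choice of $\xi$ it has more than $2\xi m$ vertices, and so it is $(d,\phi')$-robust for a constant $\phi'>0$. By Lemma~\ref{lem:reg} it contains a $(D,\phi'')$-expander on $N=\Theta(m)$ vertices, with $\phi''>0$ constant.

Put $s:=\lfloor\phi''N/(64k)\rfloor=\Theta(m/k)$. By \eqref{eq:mk} we have $s\ge\ell$, $N/s^2=O(d)$ and $\Delta(F)\ln d=o(s)$. So Lemma~\ref{lem:F} gives disjoint connected sets $T_1,\dots,T_k\subseteq R'\cap V^*$ of size $s$, with $T_i$ joined to $T_j$ whenever $ij\in E(F)$.

For each $i$, arrange $T_i$ and the pieces of $\mathcal C_i$ in a sequence. Apply Lemma~\ref{lem:link} to all consecutive pairs of all these sequences at once. Then $T_i$, the pieces of $\mathcal C_i$ and their linking sets together form a connected set. These $k$ sets are disjoint and pairwise joined. This proves Proposition~\ref{prop:key}.

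\subsection{Deducing Theorem~\ref{thm:struct}}

Let $d^*$ be the largest average degree of a subgraph of $G$. We claim that $d^*=O(d)$. Otherwise $d^*/d\to\infty$ along a subsequence, and so $m^*:=k^2\ln d^*/d^*=o(m)$. By (i) of Section~\ref{sec:split} we have $m^*=\Omega(d^*)$. Lemma~\ref{lem:bounded}, applied to a densest subgraph with $d^*$ in place of $d$, gives a subgraph with $O(m^*)$ vertices and average degree at least $d^*/2$. This contradicts local sparsity.

Fix $0<\eps\le1$, and now let $0<\xi\le1$ be such that $G$ is $(\xi m,\eps d)$-sparse. Apply Lemma~\ref{lem:bounded} with $\gamma:=\eps\xi/4$, and write $n:=|G|$. Every $H_i$ has at most $(1+\eps)md/2$ edges: this follows from Proposition~\ref{prop:key} if $|H_i|\ge\xi m$, and otherwise $e(H_i)\le\eps d|H_i|$. Delete the uncovered edges and the edges of all $H_i$ with $|H_i|<\xi m$. These number at most $3\eps dn$.

Let $A_i$ be the set of vertices of $H_i$ which also lie in some other $H_j$. Then $\sum|A_i|\le2\gamma n$. Delete all edges of $H_i$ meeting $A_i$. If $|A_i|\le\xi m/2$, there are at most $2\eps d|H_i|$ of these, by \eqref{eq:meet}. There are at most $4\gamma n/(\xi m)$ other indices, and each contributes at most $md$ edges. Altogether we have deleted at most $8\eps dn$ edges, and every remaining component lies in a single $H_i$. Since $md=k^2\ln d$ and $\eps$ is arbitrary, Theorem~\ref{thm:struct} follows.

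\section{The upper bound of Theorem~\ref{thm:main}}

We use the following result of Thomason~\cite[Theorem~4.1]{Thom01}. Fix $0<\gamma<1$. If $M$ is large and $H$ has $M$ vertices, $\rho\binom M2$ edges and connectivity at least $M\ln\ln\ln M/\ln\ln M$, then
\begin{equation}\label{eq:dense}
\ccl(H)\ge(1-\gamma)M\sqrt{\frac{\ln(1/q^*)}{\ln M}},\qquad\text{where }q^*:=\max\{1-\rho,(\ln M)^{-1/\gamma}\}.
\end{equation}

Write $d:=d(n,p,k)$, fix $0<\eps<1$, and put $\gamma:=\eps/20$ and $d_1:=(1+\eps)d$. Thus $(1-6\gamma)d_1>d$. Suppose that for infinitely many $n$ there is an $n$-vertex graph which satisfies \eqref{eq:host} with $\omega=\sqrt d$ and has a subgraph $G$ with no $K_k$ minor and average degree at least $d_1$. By Lemma~\ref{lem:first}, it suffices to derive a contradiction. We do so by finding a feasible pair whose product exceeds $d$.

Take $G$ minimal, so that none of its subgraphs has average degree greater than $2d_1$. Put $m_1:=k^2\ln d_1/d_1$ and $\rho_1:=d_1/m_1$. Then $m_1=o(n)$ by \eqref{eq:small}, and $\rho_1=O(1)$ by (i) of Section~\ref{sec:split}.

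Consider any $H\subseteq G$ with $M$ vertices and $\rho\binom M2$ edges, where $M\rho\ge(1-3\gamma)d_1$. If $(1-\gamma)\rho>p$, then $MI_p(\rho)=\Omega(d)$ by \eqref{eq:I2}, and so \eqref{eq:host} gives
\begin{equation}\label{eq:MI}
MI_p(\rho)\le(2+o(1))\ln(n/M).
\end{equation}
By convexity it follows that the pair
\begin{equation}\label{eq:pair}
\big((1-2\gamma)M,\ (1-\gamma)\rho\big)
\end{equation}
satisfies \eqref{eq:B}. This is trivially also true if $(1-\gamma)\rho\le p$. The product of this pair exceeds $d$. So it suffices to find $H$ for which \eqref{eq:pair} satisfies \eqref{eq:A}. Passing to a subsequence, we are in one of three cases.

\medskip
\noindent\emph{Case 1: $\rho_1$ is bounded away from $0$.}
Apply Lemma~\ref{lem:bounded} with $d_1$ in place of $d$ and a constant $\xi$ such that $\xi m_1\le d_1/2$. We obtain a subgraph $H$ of average degree at least $(1-3\gamma)d_1$ with $M=\Theta(d_1)$ vertices, and $H$ is $(d_1,\phi)$-robust. If $S$ separates $H$ with smaller side $X\ne\emptyset$, then $|S|\ge\phi|X|$ and $|X|+|S|\ge\phi d_1$. So $H$ has connectivity $\Omega(M)$. Now \eqref{eq:dense} gives
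\[
(1-\gamma)^2M^2\ln\frac1{1-(1-\gamma)\rho}\le k^2\ln M.
\]
As $\ln M\sim\ln(M\rho)$, the pair \eqref{eq:pair} satisfies \eqref{eq:A}.

\medskip
\noindent\emph{Case 2: $\rho_1\to0$ and $\rho_1/p\to\infty$.}
Lemma~\ref{lem:bounded} gives $H$ with $M=O(m_1)$ and $M\rho\ge(1-3\gamma)d_1$. By deleting edges we may assume that also $M\rho\le d_1$.

Suppose first that $M\le m_1/2$. For the pair \eqref{eq:pair}, the left side of \eqref{eq:A} is at most $0.7m_1d_1$ if $\rho\le1/2$, and it is $O(d_1^2)=o(m_1d_1)$ otherwise. So \eqref{eq:A} holds.

If $M>m_1/2$, use instead $m':=m_1/2$ and $\rho':=(1-\gamma)M\rho/m'$. This pair satisfies \eqref{eq:A} and has product greater than $d$. By \eqref{eq:I1}, $I_p(y)\sim y\ln(\rho_1/p)$ whenever $y=\Theta(\rho_1)$. So \eqref{eq:MI} gives
\[
m'I_p(\rho')=(1-\gamma+o(1))MI_p(\rho)\le2\ln(n/m'),
\]
and the pair is feasible.

\medskip
\noindent\emph{Case 3: $\rho_1\to0$ and $\rho_1=O(p)$.}
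The pair $((1-\gamma)m_1,\rho_1)$ satisfies \eqref{eq:A} and has product greater than $d$, so it violates \eqref{eq:B}. Since $m_1=o(n)$, it follows that $\rho_1>p$. By \eqref{eq:I1}, it also follows that $\ln(n/m_1)=O(d_1)$.

We claim that $G$ is locally sparse for $(m_1,d_1)$. Suppose that a set of $x\le\xi m_1$ vertices spans more than $\eta d_1x$ edges, where $\xi<\eta$. Its density exceeds $2\eta pm_1/x$. So \eqref{eq:I1} and \eqref{eq:host} give
\[
2\eta d_1\big(\ln(2\eta m_1/x)-1\big)\le2\ln(m_1/x)+O(d_1).
\]
This is false if $\xi$ is small enough in terms of $\eta$, which proves the claim.

By Theorem~\ref{thm:struct} and averaging over components, $G$ has a subgraph $H$ with average degree at least $(1-o(1))d_1$ and $M^2\rho\le(1+o(1))k^2\ln d_1$. Local sparsity gives $M=\Omega(m_1)$, so $\rho=o(1)$. Hence \eqref{eq:pair} satisfies \eqref{eq:A}. This completes the proof of Theorem~\ref{thm:main}.

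\section{Proof of Theorem~\ref{thm:res} and Corollary~\ref{cor:jumbled}}

For the lower bound in Theorem~\ref{thm:res}, fix $\eps>0$. Take $q$ disjoint sets of $\lfloor(1-\eps)xn\rfloor$ vertices and one further set of $\lfloor(1-\eps)(1-qx)n\rfloor$ vertices, and keep the edges inside these sets. By \eqref{eq:FKO}, a.a.s.\ the resulting graph has no $K_k$ minor. It has $(1-\eps)^2(qx^2+(1-qx)^2+o(1))n^2p/2$ edges.

For the upper bound put $d:=xnp$, so that $m=k^2\ln d/d\sim xn$ and $m/d\to\infty$. A.a.s.\ \eqref{eq:jumb} holds with some $\eta=o(1)$, and then every subgraph of $\G$ is locally sparse for $(m,d)$. Apply Theorem~\ref{thm:struct} to a subgraph with no $K_k$ minor. After deleting $o(n^2p)$ edges, every component has at most $(x^2+o(1))n^2p/2$ edges. By \eqref{eq:jumb}, a component with $y_in$ vertices also has at most $(y_i^2+2\eta y_i)n^2p/2$ edges. Since $\sum y_i=1$, convexity gives
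\[
\sum_i\min\{x,y_i\}^2\le qx^2+(1-qx)^2.
\]
This proves Theorem~\ref{thm:res}.

To prove Corollary~\ref{cor:jumbled}, fix $0<\eps<1$ and let $k:=\lfloor(1-\eps)d/\sqrt{p\ln d}\rfloor$. Then $m=k^2\ln d/d\sim(1-\eps)^2d/p$, and $G$ is locally sparse for $(m,d)$. Suppose that $G$ has no $K_k$ minor. By Theorem~\ref{thm:struct}, it has a subgraph with average degree at least $(1-o(1))d$ and at most $(1+o(1))md/2$ edges. This subgraph has at most $(1+o(1))m$ vertices. So its average degree is at most $(1+o(1))pm+2\beta<(1-\eps)d$, a contradiction.

\end{document}
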